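# A Short Proof that Labelled Manifold Diagrams Form a Segal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidemann proved that manifold diagrams with labels in a diagrammatic computad form an $n$-diagrammatic space, and therefore present a free $(\infty,n)$-category. We give a shorter proof. It works directly with categories of labelled trusses and treats one coordinate direction at a time. Composition, regularity and the gluing of labels all follow from one proposition: an isotopy of the boundary of a diagram can be absorbed into a collar.

## 1 Introduction

String diagrams compose by being placed side by side. Manifold diagrams extend this to dimension $n$, and the main theorem of Heidemann's thesis [H24, §4.4.2] says that their composition is homotopy coherent.

**Theorem.** *Let $\Sigma$ be a diagrammatic $n$-computad. The spaces $\mathbb E^n(\Sigma)(X)$ of $\Sigma$-labelled manifold diagrams on closed $n$-meshes $X$ form an $n$-diagrammatic space.*

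Each of these spaces is the classifying space of a category of diagrams. The categories glue strictly, and the difficulty is to show that classifying spaces preserve the gluing. The thesis first proves this for geometric spaces of unlabelled diagrams. It extends those diagrams from a neighbourhood of $X$ to $\mathbb R^n$, returns to meshes through coarsest refinements, and adds the labels by a further descent argument.

We stay with the labelled categories. In §3.2 we show that classifying spaces preserve a pullback as soon as one leg can absorb collars. The geometry needed for this is a simultaneous triangulation of a tower of projections. In §3.3 we translate the definition of $\mathbb E^n(\Sigma)$ into trusses. In §4.1 we replace the axioms of a diagrammatic space by one pullback formula for each direction, which also reproves their equivalence with $n$-uple Segal spaces. The theorem follows in §4.3, and freeness in §4.4.

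We take the definitions from [H24], including two facts that the statement presupposes: diagrammatic bundles form a subcategory, and orthogonal configurations are cocartesian over closed meshes. No other result of [H24] enters the proof of the theorem. Our hypothesis on $\Sigma$ is weaker than the original one (Remark 4.2.6).

### 1.1 Related Work

Trusses and meshes come from Dorn [Do18] and Dorn and Douglas [DD21], and are related to the zigzags of Reutter and Vicary [RV19]. We use the formulation in [H23].

The idea of spreading an isotopy over a collar appears for geometric diagrams in [H24, §4.2.5]. The free category in Proposition 4.1.3 and the induction on atoms in Theorem 4.1.4 are adapted from [H24, §4.1]. A general theory of Kan extensions of Segal objects is given in [CH21].

The proof of Proposition 3.2.2 follows the pattern of Steimle's local-to-global principle [St18], which lifts the contraction of a simplex. Our lifts exist only after subdivision, as for the weak Kan fibrations of [BBP19], and they begin only up to a fibrewise homotopy, as for Dold fibrations.

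## 2 Background

We write $\mathcal S$ for the $\infty$-category of spaces and $|\mathcal C|$ for the classifying space of an $\infty$-category. A functor is a *weak equivalence* when it induces an equivalence of classifying spaces. This holds whenever it has an adjoint. We use three standard results.

**2.0.1 (Realisation fibrations).** Let $\mathcal E\to\mathcal B$ be a functor. Suppose that for every $[r]\to\mathcal B$ and every $i\in[r]$, the inclusion of the fibre over $i$ into $\mathcal E\times_{\mathcal B}[r]$ is a weak equivalence. Then $|\mathcal E\times_{\mathcal B}\mathcal B'|\simeq|\mathcal E|\times_{|\mathcal B|}|\mathcal B'|$ for every $\mathcal B'\to\mathcal B$. This is [Wa85, Lemma 1.4.B], or [St18, §3.1], applied to an isofibration of quasicategories.

**2.0.2 (Triangulation).** Let $N_e\to\dots\to N_0$ be PL maps of compact polyhedra, with finitely many subpolyhedra given in each. There are triangulations which make the maps simplicial and the subpolyhedra subcomplexes [RS72, Theorem 2.15].

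**2.0.3 (Free categories).** The inclusion of a directed graph into the nerve of its free category is inner anodyne [Ke, Tag 00J6]. Every Segal space is therefore local with respect to it [JT07, §3].

## 3 Framed Combinatorial Topology

### 3.1 Trusses

**3.1.1 Definition.** A functor from a poset $Q$ to $\Delta$ determines a poset $E$ over $Q$, called a *$1$-truss bundle*. The fibre over an element with value $[k]$ consists of *regular* elements $r_i$ and *singular* elements $s_i$, arranged in a line as $r_0,s_0,r_1,\dots,s_{k-1},r_k$. Over a relation with value $\alpha$, the order is
$$r_i\le r_j\iff\alpha(i)=j,\qquad s_i\le s_j\iff\alpha(i)\le j<\alpha(i+1),\qquad s_i\le r_j\iff\alpha(i)\le j\le\alpha(i+1).$$
Over any smaller element of $Q$, a singular element has at most one singular element below it, its *parent*. Parents exist when the maps $\alpha$ preserve both ends.

**3.1.2 Construction.** For an $\infty$-category $\mathcal C$ there is an $\infty$-category $\mathrm T(\mathcal C)$ such that a functor $Q\to\mathrm T(\mathcal C)$ is a $1$-truss bundle $E\to Q$ with a functor $E\to\mathcal C$ [H23, §2]. Its objects are zigzags
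$$X=(R_0\leftarrow S_0\to R_1\leftarrow\dots\to R_k)$$
and its morphisms are called *bordisms*. We write $[m]\times c$ for the constant zigzag of length $m$. We write $\mathrm Z(\mathcal C)\subseteq\mathrm T(\mathcal C)$ for the wide subcategory in which $\alpha$ preserves both ends. Both $\mathrm T$ and $\mathrm Z$ preserve pullbacks.

The category of open $n$-trusses is the iterate $\mathrm T^n=\mathrm T^n(*)$. Its outermost direction has number $n$ and its innermost has number $1$. A family $B:Q\to\mathrm T^n$ is a tower of $1$-truss bundles, whose top poset we denote by $P(B)$. The constant zigzags embed $\Delta^n$ into $\mathrm T^n$ as the *grids*.

**3.1.3 Definition.** A *subtruss* of $X$ is an upward closed subset of $P(X)$ obtained by choosing, direction by direction, an interval with regular ends in each fibre. The elements above $p\in P(X)$ form a subtruss $X_p$, the *star* of $p$. An *atom* is a truss with a least element.

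The *image* of a bordism $X\to X'$ consists of the elements of $X'$ that lie above some element of $X$. The bordism is *active* when its image is all of $X'$. The image of an atom is always a subtruss.

**3.1.4 Definition.** A surjection $\alpha:[k']\to[k]$ induces a map of zigzag posets $\bar\alpha$, which collapses a span whenever its two ends are identified. A bordism $X'\to X$ over $\alpha$ is the same as a natural map $X'\to X\circ\bar\alpha$. It is a *degeneracy* when its components are degeneracies. In $\mathrm T^0(\mathcal C)=\mathcal C$ the degeneracies are the equivalences. We also say that $X'$ *refines* $X$.

A degeneracy induces a map $P(X')\to P(X)$, and its total poset is the mapping cylinder of this map. Pulling back labels therefore gives cartesian lifts of degeneracies for $\mathrm T^n(\mathcal C)\to\mathrm T^n$. A refinement of families is the same as a map of towers which has the form $\bar\alpha$ on every fibre.

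**3.1.5 Lemma.** *Let $X=(R\leftarrow S\to R')$ be an $n$-truss, and write $X_x=(R_x\leftarrow S_x\to R'_x)$ for the star of $x\in P(S)$. Let $\Phi:P(X)\to\mathcal S$ be a functor, and write $\Phi\langle U\rangle$ for its limit over a subposet $U$. For every upward closed $U\subseteq P(S)$, the space $\Phi\langle R\cup U\cup R'\rangle$ is the pullback of*
$$\Phi\langle R\rangle\times\Phi\langle R'\rangle\longrightarrow\lim_{x\in U}\Phi\langle R_x\rangle\times\Phi\langle R'_x\rangle\longleftarrow\Phi\langle U\rangle .$$

*Proof.* Work on $R\cup U\cup R'$. Let $\Psi$ be the right Kan extension of $\Phi$ from $R\cup R'$, so that $\Psi(x)=\Phi\langle R_x\rangle\times\Phi\langle R'_x\rangle$ on $U$. Let $j$ be the inclusion of $U$. The functor $j_*j^*$ changes nothing on $U$ and is terminal on $R\cup R'$. Hence $\Phi\simeq\Psi\times_{j_*j^*\Psi}j_*j^*\Phi$, and we take limits. ∎

### 3.2 Collars

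**3.2.1 Definition.** Fix $d\ge0$ and an $\infty$-category $W$. The categories of *walls* and of *collars* are
$$\mathcal W=\mathrm Z^d(W),\qquad \mathrm{Col}=\mathrm Z^d(\mathrm Z(W)).$$
A collar has a left and a right end in $\mathcal W$, and each wall $w$ has a collar $1_w$ of length zero.

A functor $p:G\to\mathcal W$ is *refinable* if it has cartesian lifts of degeneracies. It *absorbs collars* if there is a functor $m:G\times_{\mathcal W}\mathrm{Col}\to G$, with the pullback taken along the left end, such that $p\circ m$ is the right end and $m(g,1_{pg})\simeq g$ naturally over $\mathcal W$.

**3.2.2 Proposition.** *Let $p:G\to\mathcal W$ and $H\to\mathcal W$ be refinable, and suppose that $p$ absorbs collars. Then $|G\times_{\mathcal W}H|\simeq|G|\times_{|\mathcal W|}|H|$.*

To prove this we turn a homotopy of walls into a collar. The parameter of the homotopy has to become the innermost direction of a truss, and the next lemma arranges this. Let $V=(0\to1\leftarrow2)$ be the face poset of $I=[0,1]$.

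**3.2.3 Lemma.** *Let $K$ be a finite simplicial complex with face poset $Q$, and let $B:Q\times V\to\mathrm Z^d(*)$ be a family. Let $B_0$ be its restriction to $Q\times\{0\}$, extended constantly along $V$. There exist*

- *a triangulation of $K\times I$, with face poset $Y$ and carrier map $y:Y\to Q\times V$,*
- *a family $C:Y\to\mathrm Z^d(\mathrm Z(*))$, whose outer $d$ directions we denote by $B'$,*
- *a monotone map $\rho:P(C)\to P(B)$,*

*with the following properties.*

1. *On the right end of $C$, the map $\rho$ is induced by a degeneracy $B'\to By$.*
2. *On the left end of $C$, it is induced by a degeneracy $B'\to B_0y$.*
3. *Over $K\times\{0\}$ it is constant on the fibres of $P(C)\to P(B')$.*

*Proof.* Call a map from a compact polyhedron to a finite poset *constructible* if preimages of downward closed sets are subpolyhedra. When these are subcomplexes, the map factors through a monotone map on the face poset.

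*From trusses to polyhedra.* Let $c:N\to P$ be constructible, and let $E\to P$ be a $1$-truss bundle with end-preserving maps. Choose a triangulation of $N$ adapted to $c$. For a singular element $s$ over $q$, define a function $h_s$ on $c^{-1}(P_{\le q})$ as follows. It is linear on the barycentric subdivision. At a barycentre $b$ its value is $(i+1)/(k+1)$, where $s_i$ is the parent of $s$ over $c(b)$ and $k$ is the length of that fibre.

On $c^{-1}(q)$ these functions lie in $(0,1)$ and increase strictly with $s$. On lower strata they agree with the functions of the parents. Send the graph of $h_s$ over $c^{-1}(q)$ to $s$, and send the regions between graphs to the regular elements. By Definition 3.1.1, the preimage of the elements below $e\in E$ is a closed graph, or the closed region between two graphs or ends of $I$. So we have a constructible map $N\times I\to E$ over $c$.

Starting from $K\times I\to Q\times V$ and iterating, we obtain compatible constructible maps $\pi_i$ from $K\times I\times I^i$ to the stages of the tower $B$.

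*From polyhedra to trusses.* By 2.0.2, triangulate the tower of projections
$$K\times I\times I^d\times I\to K\times I\times I^d\to\dots\to K\times I$$
compatibly with the constructible maps
$$\pi_i(x,t,z),\qquad \pi_i(x,0,z),\qquad \pi_d(x,\min(s,t),z).$$
Here $s$ is the last coordinate.

Consider one simplicial projection $N\times I\to N$. The open simplices over an open simplex of $N$ are alternately graphs and bands, beginning and ending with a graph. Over a face, a graph has one graph in its closure. A band has in its closure everything between the limits of its two bounding graphs. Regard graphs as singular and bands as regular, and adjoin a regular element at each end. The result is a $1$-truss bundle with end-preserving maps. It maps monotonically to the face poset of $N\times I$, with the new ends going to the outermost graphs.

Pull back each such bundle along the map obtained at the previous stage. This gives $C$ and a map from $P(C)$ to the top face poset. Let $\rho$ be its composite with the map induced by $\pi_d(x,\min(s,t),z)$.

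Each $\pi_i$ cuts a vertical interval into its strata in order, and the singular strata are single interior points, which lie on graphs. Hence the $\pi_i$ induce maps of the form $\bar\alpha$ on fibres, and so a degeneracy $B'\to By$. Likewise the maps $\pi_i(x,0,z)$ induce a degeneracy $B'\to B_0y$. The three properties follow by setting $s=1$, $s=0$ and $t=0$. ∎

*Proof of Proposition 3.2.2.* Let $\hat G$ be the $\infty$-category of pairs $(g,\delta)$, where $\delta:pg\to w$ is a degeneracy. It lies over $\mathcal W$ through $w$. The inclusion $G\times_{\mathcal W}H\to\hat G\times_{\mathcal W}H$ has a right adjoint, which replaces the object of $H$ by its cartesian lift along $\delta$. The case $H=\mathcal W$ shows that $G\to\hat G$ is a weak equivalence too. It therefore suffices to verify 2.0.1 for $\hat G\to\mathcal W$.

Fix $\sigma:[r]\to\mathcal W$ and $i\in[r]$. Let $\mathcal E=\hat G\times_{\mathcal W}[r]$, with fibre $\mathcal E_i$. By simplicial approximation, any relative homotopy class of $(|\mathcal E|,|\mathcal E_i|)$ is represented by a functor on the face poset $Q$ of a triangulated disc $K$. This functor consists of $u:Q\to[r]$, $g:Q\to G$ and a degeneracy $\delta:pg\to\sigma u$, with $u=i$ on $\partial K$. Define $h:Q\times V\to[r]$ and $w:Q\times V\to\mathcal W$ by
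$$h=\big(u\to\max(u,i)\leftarrow i\big),\qquad w=\big(pg\to\sigma\max(u,i)\leftarrow\sigma i\big).$$
Then $\delta$ gives a degeneracy $w\to\sigma h$.

The functor $w$ is a family $B$ with a labelling $\lambda:P(B)\to W$. Apply Lemma 3.2.3, and label $C$ by $\lambda\rho$ to obtain a family of collars over $Y$. Regard $g$ as a functor on $Y$. By (2) the left end of $C$ refines $pg$. Let $g'\to g$ be the cartesian lift of this degeneracy, and put $\tilde g=m(g',C)$. By (1) we have degeneracies $p\tilde g\to wy\to\sigma hy$. This defines a functor $Y\to\mathcal E$, and so a homotopy $K\times I\to|\mathcal E|$.

On the top and sides of the cylinder we have $h=i$, so there the homotopy lies in $\mathcal E_i$. On the bottom, (3) lets us collapse the collar by a map $C\to1_{pg'}$ which is the identity on both ends. We obtain natural maps $\tilde g\to g'\to g$, compatible with the degeneracies to $\sigma u$. So the bottom represents the given class, and that class is trivial. ∎

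### 3.3 Orthogonal Configurations

The thesis positions a diagram relative to a closed mesh. Here we show that such a position amounts to a bordism of trusses.

**3.3.1.** A mesh bundle is a truss bundle with heights, and forgetting the heights is an equivalence of $\infty$-categories [DD21, H23]. In an open mesh bundle, each singular element has a continuous height function on the closure of the stratum below it. These functions are finite and strictly ordered on that stratum. On lower strata they agree with the height of the parent, or are infinite when there is none. A closed mesh $X$ has a dual open truss $X^\dagger$, whose regular elements are the singular heights of $X$.

In this section we count stages from the outside, so that $X_i\subseteq\mathbb R^i$. Let $\Gamma_i\subseteq X_i$ be the compact set of points that are singular in the $i$th coordinate. An open mesh $M$ is *transverse* to $X$ if, for every $i$, it has no singular height in that coordinate on $\Gamma_i$.

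It is *$\varepsilon$-orthogonal* to $X$ if its slices are constant within $\varepsilon$ of each outermost singular height of $X$, and the slices of $X$ and $M$ at every height are again $\varepsilon$-orthogonal. Let $\mathrm O(X)$ be the simplicial set of open mesh bundles over stratified simplices that are fibrewise $\varepsilon$-orthogonal to $X$ for some $\varepsilon>0$.

**3.3.2 Lemma.** *A transverse pair determines a bordism $X^\dagger\to M$. Along an exit path of transverse pairs from $(X,M)$ to $(X',M')$, the bordism of the second pair is the composite $X'^\dagger\to X^\dagger\to M\to M'$.*

*Proof.* We induct on $n$. Let $\alpha$ send each outermost singular height of $X$ to the regular interval of $M$ that contains it. An outermost stratum $x$ of $X$ meets an outermost stratum $m$ of $M$ exactly when $x\le m$ over $\alpha$. In that case the slices at a common height give a component by induction. The second claim in dimension $n-1$, applied to paths of heights, shows that the components are well defined and compatible.

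Along an exit path the singular heights of the two meshes never meet, so the maps $\alpha$ compose as claimed. To compare components, follow the midpoint of $x'\cap m'$ back to time zero and apply the inductive claim to the slices along this path. ∎

**3.3.3 Lemma.** *The resulting map $\mathrm O(X)\to X^\dagger\!\downarrow\mathrm T^n$ is a trivial fibration.*

*Proof.* Suppose we are given a $k$-simplex of the target and a lift of its boundary.

*A transverse extension.* We choose heights stage by stage, identifying $\mathbb R$ with $(-1,1)$. Suppose that $M_i$ is constructed. Over $X_i\times\Delta^k$ the given bordism prescribes, for each singular element of the next stage, a gap between heights of $X$. Elsewhere there is no constraint.

Treat first the intersections of strata of $X_i\times\Delta^k$ with strata of $M_i$, and then the rest of each stratum of $M_i$, always taking faces first. Each time we must extend a weakly increasing tuple of functions from a closed subset, where by functoriality it lies in the closed gaps. At the new points it must be strictly increasing and lie in the open gaps. Extend it by Tietze's theorem, truncate it to the gaps and sort it. Then mix it with an evenly spaced tuple, with a weight given by the distance from the closed subset.

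*Orthogonality.* Call $M$ *flat near $\Gamma_i$* if it is locally constant in the $i$th coordinate over a neighbourhood of $\Gamma_i$. By compactness, flatness near every $\Gamma_i$ implies orthogonality.

The converse also holds. Take a point near $z\in\Gamma_i$. Move those of its first $i-1$ coordinates in which $z$ is singular onto the corresponding heights of $X$, outermost first. By orthogonality this does not change the slice of $M$. We arrive over the stratum of $X_{i-1}$ below $z$, where the height through $z$ persists, so orthogonality gives flatness.

It remains to make our extension flat. Each fibre of $\Gamma_i$ over $v\in\mathbb R^{i-1}$ is finite. Choose a small monotone perturbation of $\mathrm{id}_{\mathbb R}$ which is supported near this fibre and locally constant around it. The same choice works for nearby $v$. A partition of unity in $v$ then gives a map $\kappa_i(v,s)$ which is close to $s$, equals $s$ away from $\Gamma_i$, and is locally constant in $s$ near $\Gamma_i$.

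For $i=n,\dots,1$ in turn, pull back the heights of the later stages along $(v,s)\mapsto(v,\kappa_i(v,s))$. Choose the support and displacement small enough. The map then preserves the strata of $M_i$, so the truss bundle is unchanged. By compactness it preserves transversality, the bordism, and the flatness already achieved. It changes nothing over $\partial\Delta^k$, where $M$ was flat. The result is the required lift. ∎

## 4 Diagrammatic Higher Categories

### 4.1 Diagrammatic Spaces

**4.1.1 Definition.** A presheaf $F$ on $\mathrm T^n$ satisfies the *Segal condition* if $F(X)\simeq\lim_{p\in P(X)}F(X_p)$ for every $X$. For an atom $A$, let $F(\partial A)$ be the limit over its proper subtrusses. Under the Segal condition this is also the limit over its proper stars.

The *shape* $\square A\to A$ of an atom is the grid defined by $\square([0]\times A')=[0]\times\square A'$ and $\square(R\leftarrow S\to R')=[1]\times\square S$. This bordism sends proper stars into proper subtrusses. A presheaf satisfying the Segal condition is an *$n$-diagrammatic space* if it is also *regular*, meaning that
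$$F(A)\simeq F(\partial A)\times_{F(\partial\square A)}F(\square A)\quad\text{for every atom }A.$$

**4.1.2 Definition.** Let $C$ be a category and $F$ a presheaf on $\mathrm T(C)$. Put $F_m(c)=F([m]\times c)$. We call $F$ *linear* if for every zigzag $X$ the map
$$F(X)\to F_0(R_0)\times_{F_0(S_0)}F_1(S_0)\times_{F_0(S_0)}F_0(R_1)\times_{F_0(S_1)}\cdots\times_{F_0(S_{k-1})}F_0(R_k)\tag{$*$}$$
is an equivalence. A presheaf on $\mathrm T^n$ is *linear in all directions* if $F(a\times-)$ is linear on $\mathrm T(\mathrm T^{j-1})$ for every $1\le j\le n$ and $a\in\{[0],[1]\}^{n-j}$.

**4.1.3 Proposition.** *Restriction along $\Delta\times C\to\mathrm T(C)$ is an equivalence from linear presheaves to Segal objects in presheaves on $C$.*

*Proof.* Fix $X$ and $c$. The simplicial set $[m]\mapsto\mathrm T(C)([m]\times c,X)$ is the nerve of the free category on the graph with vertices $\coprod_iC(c,R_i)$ and edges $\coprod_iC(c,S_i)$. By 2.0.3, the right Kan extension of a Segal object takes at $X$ the value on the right of $(*)$. It is therefore linear, and it restricts to the given object because $\Delta\times C\to\mathrm T(C)$ is fully faithful. Conversely, a linear presheaf restricts to a Segal object, and $(*)$ says that it is the right Kan extension of this restriction. ∎

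**4.1.4 Theorem.** *A presheaf on $\mathrm T^n$ is an $n$-diagrammatic space if and only if it is linear in all directions. Restriction to grids is an equivalence from $n$-diagrammatic spaces to $n$-uple Segal spaces.*

*Proof.* Iterating Proposition 4.1.3 identifies the presheaves that are linear in all directions with $n$-uple Segal spaces. It remains to prove the first claim.

Let $F$ be linear in all directions. By induction $F_0$ and $F_1$ are diagrammatic spaces, which settles trusses of length zero. Both sides of the Segal condition decompose over the spans of a zigzag, so let $X=(R\leftarrow S\to R')$. Substitute $(*)$ for each star $X_x$ in Lemma 3.1.5. The limit over the stars of $X$ becomes
$$\big(F_0(R)\times F_0(R')\big)\times_{F_0(S)^2}F_1(S),$$
which is $F(X)$.

If $X$ is an atom, the same calculation with the least element removed gives $F(\partial X)$, with $\partial S$ in place of $S$. Hence $F(X)\to F(\partial X)$ is a base change of
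$$\mu_S:F_1(S)\to F_1(\partial S)\times_{F_0(\partial S)^2}F_0(S)^2 .$$
By regularity of $F_0$ and $F_1$, the map $\mu_S$ is a base change of $\mu_{\square S}$. The latter is $F(\square X)\to F(\partial\square X)$, so $F$ is regular.

Conversely, let $F$ be a diagrammatic space. Its restriction to grids is an $n$-uple Segal space, whose right Kan extension $F'$ is diagrammatic by the above. The unit $F\to F'$ is an equivalence on grids. By regularity and induction on size it is an equivalence on atoms. By the Segal condition it is then an equivalence everywhere. ∎

### 4.2 Diagrammatic Trusses and Computads

**4.2.1 Definition.** An open mesh bundle with labels in $[n]$ refines the stratification determined by its labels. The bundle is *diagrammatic* if each point of this stratification is the centre of a framed chart $U\times O$. Here $U$ is a stable framed basic and $O$ is open in the base. These bundles define the subcategory $D\subseteq\mathrm T^n([n])$ of *diagrammatic trusses* [H24, §4.3.1].

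The only property of basics that we need is progressivity. If the centre of $U$ has label $k$, then $U\cong U_0\times\mathbb R^k$ with central stratum $\{0\}\times\mathbb R^k$.

Let $D_j\subseteq\mathrm T^j([n])$ consist of the objects and bordisms that lie in $D$ after adding $n-j$ outer directions of length zero.

**4.2.2 Lemma.** *The category $D$ has the following properties.*

1. *A restriction of a bordism in $D$ to subtrusses lies in $D$. A bordism that is covered by restrictions in $D$ lies in $D$.*
2. *A bordism that refines a bordism in $D$ lies in $D$.*
3. *A bordism in $D$ all of whose fibres in direction $j$ have length zero lies in $\mathrm T^{n-j+1}(D_{j-1})$.*
4. *We have $\mathrm T(D_{j-1})\subseteq D_j$, and hence $\mathrm T^{n-j+1}(D_{j-1})\subseteq D$.*

*Proof.* Restrictions are open subbundles and the existence of charts is local, which gives (1). Refinement does not change the stratification determined by the labels, which gives (2).

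For (3), choose heights that do not depend on coordinate $j$. The stratum through any point then contains a segment on which the last $n-j$ coordinates are constant. By progressivity it has dimension $k>n-j$, so its basic splits as $U'\times\mathbb R^{n-j+1}$. A framed chart thus trivialises the bundle of $(j-1)$-dimensional fibres over an open subset of $\mathbb R^{n-j+1}\times\Delta^1$. Pulling back along exit paths gives the charts required for $D_{j-1}$.

For (4), view a bordism in $\mathrm T(D_{j-1})$ as a bundle of $(j-1)$-meshes over $\mathbb R\times\Delta^1$, and triangulate this base by stratified simplices. By the splitting just found, the bundle has charts over each simplex. Charts centred at one point patch together in the usual way. Add one simplex at a time, and correct its chart by the transition function on the part shared with earlier simplices, extended along a local retraction. A chart over a box in $\mathbb R\times\Delta^1$ is then a chart over $\Delta^1$ of the required form. ∎

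**4.2.3 Definition.** A presheaf $\Sigma$ on $D$ is a *sheaf* if $\Sigma(S)\simeq\lim_{p\in P(S)}\Sigma(S_p)$ for all $S$. It is a *diagrammatic $n$-computad* if it is a sheaf and inverts the active bordisms out of atoms.

We write $\mathcal D\to D$ for the right fibration classified by $\Sigma$, and $\mathcal D_j$ for its restriction to $D_j$. We write $\mathfrak t:D\to\mathrm T^n$ for the forgetful functor.

**4.2.4 Construction.** The space of labelled manifold diagrams on a closed mesh $X$ is
$$\mathbb E^n(\Sigma)(X)=|\mathrm O(X)\times_{\mathrm T^n}\mathcal D|.$$
It is functorial in $X$ through the cocartesian fibration of orthogonal pairs over closed meshes. The cocartesian edges are those along which the open mesh changes by an equivalence [H24, §4.4.2].

Lemma 3.3.2 maps orthogonal pairs to the twisted arrow category of $\mathrm T^n$. This map preserves cocartesian edges, and by Lemma 3.3.3 it is an equivalence on fibres. Hence, naturally in $X$,
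$$\mathbb E^n(\Sigma)(X)\simeq|X^\dagger\!\downarrow\mathcal D|\simeq(\mathfrak t_!\Sigma)(X^\dagger).$$

The next lemma says that labelling the trace of an isotopy is the same as labelling the isotopy.

**4.2.5 Lemma.** *For $e=n-j+1$, the restriction of $\mathcal D$ to $\mathrm T^e(D_{j-1})$ is equivalent over that category to $\mathrm T^e(\mathcal D_{j-1})$.*

*Proof.* Since $\mathrm T$ preserves pullbacks, it suffices by iteration to compare $\mathcal D_j$ with $\mathrm T(\mathcal D_{j-1})$ over $\mathrm T(D_{j-1})$.

The target of a bordism of $1$-trusses is cofinal in its total poset, because the part of the target above any element is an interval. So $\mathrm T(\mathcal D_{j-1})\to\mathrm T(D_{j-1})$ is a right fibration. Its fibre over a zigzag is $\Sigma(R_0)\times_{\Sigma(S_0)}\Sigma(R_1)\times\cdots$. It is therefore the linear presheaf that corresponds to the constant simplicial object at $\Sigma|_{D_{j-1}}$. By Proposition 4.1.3 it suffices to show that $\Sigma$ is also linear on $\mathrm T(D_{j-1})$, and constant in the simplicial direction.

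The sheaf condition splits a zigzag into its spans. It also gives $\Sigma([1]\times S)\simeq\lim_x\Sigma([1]\times S_x)$. This is $\Sigma(S)$, because each $[1]\times S_x\to[0]\times S_x$ is active. Constancy follows.

For a span $X=(R\leftarrow S\to R')$, Lemma 3.1.5 shows that $\Sigma(X)\to\Sigma(R)\times\Sigma(R')$ is a base change of
$$\lim_x\Sigma(X_x)\to\lim_x\Sigma(R_x)\times\Sigma(R'_x).$$
The bordisms $[1]\times S_x\to X_x$, $S_x\to R_x$ and $S_x\to R'_x$ are active and start at atoms. They identify this map with $\Sigma([1]\times S)\to\Sigma(S)^2$. This proves $(*)$. ∎

**4.2.6 Remark.** In [H24] a computad must invert all active bordisms, so those computads are among ours. That condition appears stronger than intended. For $n=2$, let $R$ be a $1$-truss with a single wire and $L$ the region to its left. The collapse $(R\leftarrow L\to R)\to[0]\times R$ is active, and it induces the diagonal $\Sigma(R)\to\Sigma(R)\times_{\Sigma(L)}\Sigma(R)$. Inverting it would forbid two distinct generating $1$-cells with the same source.

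### 4.3 The Diagrammatic Space of Labelled Manifold Diagrams

**4.3.1 Theorem.** *For every diagrammatic $n$-computad $\Sigma$, the functor $\mathbb E^n(\Sigma)$ is an $n$-diagrammatic space. In particular it restricts to an $n$-uple Segal space.*

*Proof.* By Construction 4.2.4 and Theorem 4.1.4 we must show that $\mathfrak t_!\Sigma$ is linear in all directions. Fix $j$ and $a\in\{[0],[1]\}^{n-j}$, and put $F(X)=\mathfrak t_!\Sigma(a\times X)$ for $X\in\mathrm T^j$. Let $d$ be the number of entries $[1]$ in $a$. We regard $\mathrm Z^d(\mathcal C)$ as a subcategory of $\mathrm T^{n-j}(\mathcal C)$ by giving the other outer directions length zero.

*Step 1: a smaller model.* Let $X\!\downarrow^{\mathrm e}\mathrm T^j$ be the full subcategory of $X\!\downarrow\mathrm T^j$ on the bordisms that preserve both ends in direction $j$. Put
$$G(X)=\mathcal D\times_{\mathrm T^n}\mathrm Z^d(X\!\downarrow^{\mathrm e}\mathrm T^j).$$
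This is the full subcategory of $(a\times X)\downarrow\mathcal D$ on the bordisms that preserve ends in directions $n,\dots,j$. The inclusion has a right adjoint. In each of these directions, outermost first, it discards what lies beyond the images of the ends. This is allowed by Lemma 4.2.2(1). Hence $F(X)\simeq|G(X)|$, naturally in $X$.

*Step 2: walls and collars.* Let $c\in\mathrm T^{j-1}$ and $W=c\downarrow\mathcal D_{j-1}$. Lemma 4.2.2(3) and Lemma 4.2.5 give
$$G([0]\times c)\simeq\mathrm Z^d(W)=\mathcal W .$$
Lemma 4.2.2(4) and Lemma 4.2.5 give a functor $\mathrm{Col}\to G([1]\times c)$ that is compatible with both ends and with collars of length zero.

For any bordism $[0]\times c\to X$, the restriction $G(X)\to\mathcal W$ is refinable. Indeed, pulling back along a degeneracy of the outer directions gives cartesian lifts for $G(X)\to\mathrm Z^d(*)$. The lifts and the induced factorisations lie in $D$ by Lemma 4.2.2(2), and they lift along the right fibration $\mathcal D\to D$. Restriction to the wall preserves these lifts, so they are also cartesian over $\mathcal W$.

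*Step 3: strict gluing.* Let $X'$ be a zigzag whose last span is $R\leftarrow c\xrightarrow{\mathrm{id}}c$. Let $X''$ be any zigzag with a map from $c$ to its first regular slice. Form $X'\cup_cX''$ by concatenating them along this map. Cutting the target of a bordism at the image of the joint gives
$$G(X'\cup_cX'')\simeq G(X')\times_{\mathcal W}G(X'').$$
For trusses this follows from Definition 3.1.1. Membership in $D$ can be checked on the two pieces by Lemma 4.2.2(1). Labels glue by the sheaf condition, since the pieces are upward closed and intersect in the wall.

*Step 4: absorbing collars.* Let $X'\to X'\cup_c([1]\times c)$ be the bordism that stretches the last span over the last two spans. The composite
$$G(X')\times_{\mathcal W}\mathrm{Col}\to G(X')\times_{\mathcal W}G([1]\times c)\simeq G\big(X'\cup_c([1]\times c)\big)\to G(X')$$
attaches a collar on the right, and does nothing when the collar has length zero. So $G(X')\to\mathcal W$ absorbs collars, and Proposition 3.2.2 gives
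$$F(X'\cup_cX'')\simeq F(X')\times_{F_0(c)}F(X'').$$
The mirror argument gives the same formula for attaching $X''$ on the left of a zigzag that begins with an identity.

*Step 5: linearity.* Let $X$ have length $k\ge1$ and put $c=S_{k-1}$. Let $X_{<k}$ be $X$ without its last span. Then $X$ is obtained from $[1]\times c$ by attaching $X_{<k}$ on the left and then $[0]\times R_k$ on the right. Step 4 yields
$$F(X)\simeq F(X_{<k})\times_{F_0(c)}F_1(c)\times_{F_0(c)}F_0(R_k),$$
and $(*)$ follows by induction on $k$. ∎

### 4.4 Free $(\infty,n)$-Categories

By Theorem 4.1.4, $(\infty,n)$-categories form a reflective subcategory of $n$-diagrammatic spaces. Let $\mathbb F(\Sigma)$ be the reflection of $\mathbb E^n(\Sigma)\simeq\mathfrak t_!\Sigma$. For every $(\infty,n)$-category $\mathcal C$ we have
$$\mathrm{Map}(\mathbb F(\Sigma),\mathcal C)\simeq\mathrm{Map}(\Sigma,\mathfrak t^*\mathcal C).$$
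In words, a functor out of $\mathbb F(\Sigma)$ is an interpretation of the labels in $\mathcal C$.

To express this as an adjunction we use the stability of basics, which played no part above. Call $S\in D$ *elementary* if it receives an active bordism from an atom. We assume stability in its combinatorial form [H24, §4.3.1]: every elementary $S$ has a degeneracy in $D$ to an atom.

**4.4.1 Proposition.** *Under this assumption, the functor $\mathbb F$ on the computads of Definition 4.2.3 has a right adjoint.*

*Proof.* Let $\iota:D^{\mathrm{el}}\to D$ be the full subcategory of elementary objects. The image of an elementary object is an elementary subtruss. So the elementary subtrusses of $S$ are reflective in $D^{\mathrm{el}}\!\downarrow S$, and $\iota_*\Psi(S)$ is the limit of $\Psi$ over them. It follows that every sheaf on $D$, including $\mathfrak t^*\mathcal C$, is right Kan extended from $D^{\mathrm{el}}$.

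Next, let $g:S\to A$ be a degeneracy. We claim that precomposition with $P(S)\to P(A)$ preserves the limit of every functor to $\mathcal S$. We induct on $n$. Collapsing a constant span does not change the limit, so we reduce to a map of slices or a map of single spans. A degeneracy restricts to degeneracies between stars. The induction hypothesis therefore applies to every term in Lemma 3.1.5, and the claim follows.

Now let $\Psi$ be a presheaf on $D^{\mathrm{el}}$ that inverts active bordisms. For elementary $S$, choose a degeneracy $g:S\to A$ to an atom. Then
$$\lim_p\Psi(S_p)\simeq\lim_p\Psi(A_{gp})\simeq\Psi(A)\simeq\Psi(S).$$
Hence $\iota_*\Psi$ is a sheaf, and so a computad. Conversely, a computad inverts all active bordisms in $D^{\mathrm{el}}$ by two-out-of-three.

Computads are thus the presheaves on the localisation $L:D^{\mathrm{el}}\to D^{\mathrm{el}}[\mathrm{Act}^{-1}]$. The functor $\mathcal C\mapsto\iota_*L^*L_*\iota^*\mathfrak t^*\mathcal C$ is the required right adjoint. ∎
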